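\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\eqdist}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Ex}[theorem]{Example}
\allowdisplaybreaks

\begin{document}

\title{Necessary and sufficient conditions for power tails\\
of fixed points of the smoothing transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a nonconstant solution to
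$$ R\ \eqdist\ \sum_{k=1}^N T_kR_k+Q, $$
where $N$ is a.s.\ finite and the real random variables $Q,T_1,T_2,\dots$ have an
arbitrary joint law. Suppose that $m(s)=\E\sum_{k=1}^N|T_k|^s$ equals $1$ at $s=\beta$
and is less than $1$ at some $s<\beta$, and put $S=\sum_{k=1}^N|T_k|^\beta$.
If $\E S\log^+S<\infty$, we show that in the nonlattice case
$$ K\ =\ \lim_{t\to\infty}t^\beta\,\P(|R|>t) $$
always exists in $(0,\infty]$, and we give a necessary and sufficient moment condition
for $K<\infty$. Under this moment condition, $\E S\log^+S<\infty$ is also necessary for
$K>0$, with two exceptions: $\beta=2$, and $\beta=1$ with nonnegative weights. In the
exceptional cases we find the exact criterion, and the constant $K$ acquires a
correction term.
\end{abstract}

\section{Introduction}

Let $\bT=(Q,T_1,T_2,\dots)$ be a sequence of real random variables, and suppose that
$T_k\neq0$ exactly for $k\le N$, where $N\ge0$ is a.s.\ finite. The fixed points of the
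associated \emph{smoothing transform} are the laws of the solutions to
\begin{equation}\label{eq:SFPE}
R\ \eqdist\ \sum_{k=1}^NT_kR_k+Q,
\end{equation}
in which $R_1,R_2,\dots$ are iid copies of $R$, independent of $\bT$. Put
$$ m(s)\ :=\ \E\sum_{k=1}^N|T_k|^s . $$
If this convex function reaches the value $1$ from below at $\beta$, one expects the
\emph{power law}
\begin{equation}\label{eq:power}
\lim_{t\to\infty}t^\beta\,\P(|R|>t)\ =\ K\ \in\ (0,\infty).
\end{equation}
For nonnegative weights and $Q=0$ this goes back to Guivarc'h \cite{Gui} and Liu
\cite{Liu}. For real weights, Jelenkovi\'c and Olvera-Cravioto \cite{JO12} proved
convergence by extending Goldie's implicit renewal theory \cite{Goldie} to trees, but
their formula does not show that $K>0$. Alsmeyer, Damek and Mentemeier \cite{ADM} proved
that $K>0$ unless $R$ has finite moments of some order beyond $\beta$. They excluded
this alternative for nonconstant $R$ when $\E|T_k|^s=1$ for some $k$ and a suitable
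$s>\beta$. Positivity was later obtained by Buraczewski, Damek and Zienkiewicz
\cite{BDZ} for constant $N$ and iid weights, and by Jelenkovi\'c and Olvera-Cravioto
\cite{JO15} for the nonhomogeneous equation. Buraczewski and Mentemeier \cite{BM}
treated matrix weights that are either conditionally iid, or bounded and fixed in
number. All these works give sufficient conditions.

This paper identifies the conditions that are actually needed. There are two. The first
is the $L\log L$ condition $\E S\log^+S<\infty$ for $S=\sum_k|T_k|^\beta$, and it governs
positivity. The second, called \eqref{M} below, asks for a moment of order exactly
$\beta$ of a centered version of $Q$ and, only if $\beta>2$, of $(\sum_kT_k^2)^{1/2}$.
It governs finiteness. \emph{Assuming either condition, we characterize
\eqref{eq:power} completely}, for every $\beta>0$ and without any restriction on the
dependence within $\bT$. In particular, $K=0$ does occur for nonconstant solutions. If
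both conditions fail we have no criterion, and an example shows that the two failures
can cancel each other.

The lower bound comes from comparing $R$ with the largest product of weights in the
branching tree. Such comparisons appear in \cite{Goldie} for $N=1$ and in \cite{JO15}
for trees. Our version uses the concentration function of $R$, and it also shows that
the upper and lower limits of $t^\beta\P(|R|>t)$ are comparable. For convergence we follow
\cite{Goldie,JO12} in comparing $R$ with the individual summands $T_kR_k$. However, we
work with truncated moments and the Choquet--Deny theorem instead of the key renewal
theorem, because in the exceptional cases the integrability needed for the latter is not
available.

Section \ref{sect:prelim} collects the assumptions and tools. The results are stated in
Section \ref{sect:results} and proved in Section \ref{sect:proofs}, up to four
propositions whose proofs make up Section \ref{sect:bounds}. The Appendix contains an
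inequality for independent sums and the construction of solutions.

\section{Preliminaries}\label{sect:prelim}

\subsubsection*{Notation and assumptions}

Sums and maxima over $k$ extend over $1\le k\le N$. We write $\E_\bT$ and $\P_\bT$ for
conditioning on $\bT$, and $c,C$ for constants in $(0,\infty)$ that may change from line
to line. Throughout the paper we assume
\begin{equation}\label{A}\tag{A}
m(\beta)=1\quad\text{and}\quad m(p)<1\quad\text{for some }0<p<\beta .
\end{equation}
By convexity $m<1$ on $[p,\beta)$. We may therefore take $p$ so close to $\beta$ that
$$ p>\max\{\beta/2,\ \beta-1/2\},\qquad p>1\text{ if }\beta>1,\qquad p>2\text{ if }\beta>2. $$
Define the law of a random variable $\xi$ by
$\E\varphi(\xi)=\E\sum_k|T_k|^\beta\varphi(\log|T_k|)$. Since
$\E e^{-(\beta-p)\xi}=m(p)<1$, we have $\E\xi^-<\infty$ and
$$ \mu\ :=\ \E\xi\ =\ m'(\beta-)\ \in\ (0,\infty]. $$
We speak of the \emph{nonlattice case} if $\xi$ is not concentrated on any $d\mathbb Z$.
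The variables
$$ S:=\sum_k|T_k|^\beta\quad\text{and}\quad I:=S+\sum_k|T_k|^\beta\log^-|T_k| $$
are integrable. Our first main condition is
\begin{equation}\label{L}\tag{L}
\E\,S\log^+S\ <\ \infty .
\end{equation}
It implies $\mu<\infty$. We will use the identity
\begin{equation}\label{eq:entropy}
\sum_k|T_k|^\beta\log\frac{S}{|T_k|^\beta}\ =\ S\log S-\beta\sum_k|T_k|^\beta\log|T_k| .
\end{equation}

A solution can only satisfy \eqref{eq:power} if
\begin{equation}\label{R}\tag{R}
\E|R|^s<\infty\quad\text{for all }s<\beta .
\end{equation}
Given such a solution, put $r:=\E R$ if $\beta>1$ and $r:=0$ if $\beta\le1$, and let
$$ X:=R-r,\qquad X_k:=R_k-r,\qquad \tQ:=Q+r\Big(\sum_kT_k-1\Big). $$
Then $X\eqdist\sum_kT_kX_k+\tQ$. If $\beta>1$, conditioning on $\bT$ shows that $\tQ$ is
integrable with mean zero. Our second main condition is
\begin{equation}\label{M}\tag{M}
\E W^\beta<\infty,\quad\text{where}\quad
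W:=\begin{cases}|\tQ|,&\beta\le2,\\[2pt]
\big(\tQ^2+\sum_kT_k^2\big)^{1/2},&\beta>2.\end{cases}
\end{equation}
Square sums of the weights also enter the $L^s$-convergence criteria of Iksanov, Liang
and Liu \cite{ILL}. The exceptional cases involve one more condition:
\begin{equation}\label{G}\tag{G}
\mu<\infty,\quad\text{and}\quad\gamma:=\lim_{x\to\infty}xA(x)\text{ exists in }[0,\infty),
\end{equation}
where $A(x):=\E S\1_{\{S>e^x\}}$. Condition \eqref{L} implies \eqref{G} with $\gamma=0$.

\subsubsection*{The weighted branching tree}

Attach iid copies $\bT(v)=(Q(v),T_1(v),\dots)$ of $\bT$ to the finite words $v$ over
$\N$. Put $L(\varnothing):=1$, $L(vk):=L(v)T_k(v)$ and $\cF_n:=\sigma(\bT(v):|v|<n)$.
Vertices with $L(v)=0$ are ignored. Given a solution $R$ and $n\ge1$, attach further iid
copies $R_v$ of $R$ to generation $n$, and define $R_v:=Q(v)+\sum_kT_k(v)R_{vk}$ for
$|v|<n$. For each $j\le n$, the $R_v$ with $|v|=j$ are then iid copies of $R$,
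independent of $\cF_j$, and
\begin{equation}\label{eq:iterate}
R_\varnothing\ =\ \sum_{|w|<j}L(w)Q(w)+\sum_{|v|=j}L(v)R_v .
\end{equation}

Let $(\zeta_n)_{n\ge0}$ be the random walk with $\zeta_0=0$ and steps distributed as
$\xi$. Induction gives the standard many-to-one formula: for $\varphi\ge0$,
$$ \E\sum_{|v|=n}|L(v)|^\beta\varphi\big(\log|L(v|_1)|,\dots,\log|L(v|_n)|\big)
\ =\ \E\varphi(\zeta_1,\dots,\zeta_n), $$
where $v|_j$ is the ancestor of $v$ in generation $j$. By Markov's inequality,
$\P(\zeta_n\le y)\le e^{(\beta-p)y}m(p)^n$. Hence $\zeta_n\to\infty$ a.s., and
$\tau:=\inf\{n:\zeta_n>1\}$ has finite mean. By the strong Markov property we also get
\begin{equation}\label{eq:U}
\sup_{y\in\R}\sum_{n\ge0}\P(y\le\zeta_n\le y+1)\ \le\ \sum_{n\ge0}\P(|\zeta_n|\le1)\ <\ \infty .
\end{equation}

\subsubsection*{Existence of solutions}

The next lemma, proved in the Appendix, shows that the usual solution has property
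\eqref{R} under our weak moment assumption.

\begin{Lemma}\label{lem:exist}
Let $r=0$ if $\beta\le1$. If $\beta>1$, let $r\in\R$ be such that $\E\tQ=0$, and if
$\beta>2$, suppose also that $m(2)<1$. If \eqref{M} holds, then
$R=r+\sum_{n\ge0}\sum_{|v|=n}L(v)\tQ(v)$ solves \eqref{eq:SFPE} and satisfies \eqref{R}.
If $\beta>1$, it has mean $r$.
\end{Lemma}

\subsubsection*{Three classical results}

The von Bahr--Esseen inequality \cite{vBE} states that
$\E|\sum_jD_j|^s\le2\sum_j\E|D_j|^s$ for martingale differences $D_j$ and $1\le s\le2$.
Rosenthal's inequality \cite{Ros} states that
$$ \E\Big|\sum_jD_j\Big|^s\le C_s\Big(\Big(\sum_j\E D_j^2\Big)^{s/2}+\sum_j\E|D_j|^s\Big) $$
for independent centered $D_j$ and $s\ge2$. The Choquet--Deny theorem \cite{CD} concerns
a probability measure $\nu$ on a locally compact abelian group whose support generates a
dense subgroup. It states that every bounded continuous $d$ with
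$d(y)=\int d(y-z)\,\nu(dz)$ for all $y$ is constant.

\section{Main results}\label{sect:results}

The first theorem describes all nonconstant solutions under \eqref{L}.

\begin{theorem}\label{thm:one}
Assume \eqref{A} and \eqref{L}, and let $R$ be any nonconstant solution to
\eqref{eq:SFPE}.
\begin{itemize}
\item[(a)] We have $\liminf_{t\to\infty}t^\beta\P(|R|>t)>0$.
\item[(b)] If \eqref{R} and \eqref{M} hold, then
$\limsup_{t\to\infty}t^\beta\P(|R|>t)<\infty$. In the nonlattice case the power law
\eqref{eq:power} holds with
$$ K\ =\ \frac1{\beta\mu}\,\E\Big[\Big|\sum_kT_kX_k+\tQ\Big|^\beta-\sum_k|T_kX_k|^\beta\Big]. $$
\item[(c)] If \eqref{R} or \eqref{M} fails, then $t^\beta\P(|R|>t)\to\infty$.
\end{itemize}
\end{theorem}

The hypotheses of the main theorem of \cite{ADM} give $\E W^\beta<\infty$ and
$\E S^{1+\eps}<\infty$ for some $\eps>0$. So the second alternative in that theorem
occurs only for constant $R$. Our second theorem drops \eqref{L}.

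\begin{theorem}\label{thm:two}
Assume \eqref{A} and the nonlattice case. Let $R$ be a nonconstant solution to
\eqref{eq:SFPE} for which \eqref{R} and \eqref{M} hold.
\begin{itemize}
\item[(a)] Let $\beta\notin\{1,2\}$, or let $\beta=1$ and $\P(T_j<0)>0$ for some $j$.
Then $t^\beta\P(|R|>t)$ has a finite limit. The limit is positive if and only if
\eqref{L} holds.
\item[(b)] Let $\beta=2$. Then \eqref{eq:power} holds if and only if \eqref{G} holds, and
in this case
$$ K\ =\ \frac{\E\tQ^2}{2\mu+\gamma}. $$
\item[(c)] Let $\beta=1$, let all weights be nonnegative, and suppose that \eqref{L}
fails. Then \eqref{eq:power} holds if and only if \eqref{G} holds and $\E Q\ne0$, and in
this case
$$ K\ =\ \frac{|\E Q|}{\mu+\gamma}. $$
\end{itemize}
\end{theorem}

For $\beta>2$ there is in effect only one condition.

\begin{Cor}\label{cor:large}
Assume \eqref{A} with $\beta>2$ and $\mu<\infty$, and the nonlattice case. A nonconstant
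solution satisfies \eqref{eq:power} if and only if \eqref{R} and \eqref{M} hold.
\end{Cor}

\begin{Ex}
Let $V$ be uniform on $[1,2]$ and $T_k=\pm V$ for $k\le N$, with any choice of signs. Let
$N$ be independent of $V$, with $\P(N=n)=a(n\log n)^{-2}$ for $n\ge2$ and the remaining
mass at $0$, where $a$ is fixed by $m(\beta)=1$. Then \eqref{A} and \eqref{G} hold with
$\gamma=a\E V^\beta>0$, whereas \eqref{L} fails. Let $Q$ be bounded, centered and not
a.s.\ zero, and take the solution from Lemma \ref{lem:exist} with $r=0$. Then
$t^\beta\P(|R|>t)\to0$ for every $\beta<2$, while the power law holds for $\beta=2$.
\end{Ex}

\begin{Ex}
The power law can hold when \eqref{L} and \eqref{M} both fail. Take the weights of the
previous example with $\beta=1$ and negative signs. Since $S\ge1$ on $\{N\ge1\}$ and
$\E S=1$, the function
$$ y\ \mapsto\ \frac1{\pi(1+y^2)}-\E\Big[\frac{S}{\pi(S^2+y^2)}\1_{\{N\ge1\}}\Big] $$
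is nonnegative, and its integral is $\P(N=0)$. After normalization, take it as the
density of $Q$ given $N=0$, and put $Q=0$ on $\{N\ge1\}$. The standard Cauchy law then
solves \eqref{eq:SFPE}. Here \eqref{L} fails, so \eqref{M} fails as well by Theorem
\ref{thm:two}(a).
\end{Ex}

\section{Proofs of the main theorems}\label{sect:proofs}

\subsubsection*{The lower bound}

Put $M:=\sup_v|L(v)|$. Under stronger moment assumptions the next estimate is known, see
\cite{JO15} and \cite[Lemma 3.1]{CRM}. The proof is a truncated second moment argument,
in the spirit of the usual treatment of $L\log L$ criteria (cf.\ \cite{Lyons}).

\begin{Lemma}\label{lem:max}
If \eqref{L} holds, then $\P(M>t)\ge ct^{-\beta}$ for all $t\ge1$.
\end{Lemma}

\begin{proof}
Let $\cA$ be the set of vertices $w$ such that $|L|\le t$ at $w$ and at all its
ancestors. Let $\cC:=\{wk:w\in\cA,\ |L(wk)|>t\}$ and $V_w:=\sum_k|L(wk)|^\beta$. Since
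$\zeta_n\to\infty$, the many-to-one formula gives
\begin{equation}\label{eq:line}
\E\Big[\sum_{v\in\cC,\ v\succeq w'}|L(v)|^\beta\ \Big|\ \cF_{|w'|}\Big]\ =\ |L(w')|^\beta
\end{equation}
whenever $w'$ is the root or a child of a vertex in $\cA$. For $a\ge1$ put
$$ \eps_t(a):=\E\sum_{w\in\cA}V_w\min\Big\{1,\frac{V_w}{at^\beta}\Big\},\qquad
G(y):=\E\,S\min\{1,yS\}. $$
By the many-to-one formula and \eqref{eq:U},
$$ \eps_t(a)\ \le\ \sum_{n\ge0}\E\,\1_{\{\zeta_n\le\log t\}}
G\Big(\frac{e^{\beta\zeta_n}}{at^\beta}\Big)\ \le\ C\sum_{i\ge0}G(e^{-\beta i}/a). $$
We have $\sum_i\min\{1,e^{-\beta i}S\}\le C(1+\log^+S)$. So by \eqref{L} and dominated
convergence we can fix $a$ such that $\eps_t(a)\le1/2$ for all $t\ge1$.

Let $\Xi$ be the sum of $|L(v)|^\beta$ over those $v\in\cC$ all of whose strict ancestors
$w$ satisfy $V_w\le at^\beta$. By \eqref{eq:line},
$$ 1-\E\Xi\ \le\ \E\sum_{w\in\cA}V_w\1_{\{V_w>at^\beta\}}\ \le\ \tfrac12 . $$
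To bound $\E\Xi^2$, group the pairs $(v,v')$ by their last common strict ancestor $w$.
Either $v=v'$ is a child of $w$, or $v$ and $v'$ lie in the subtrees of two different
children of $w$. These subtrees are conditionally independent, so \eqref{eq:line} gives
$$ \E\Xi^2\ \le\ \E\sum_{w\in\cA}V_w^2\1_{\{V_w\le at^\beta\}}\ \le\ \tfrac12at^\beta . $$
Thus $\P(M>t)\ge\P(\Xi>0)\ge(\E\Xi)^2/\E\Xi^2\ge(2at^\beta)^{-1}$.
\end{proof}

\begin{Lemma}\label{lem:harnack}
If \eqref{L} holds and $R$ is a nonconstant solution, then
$$ \liminf_{t\to\infty}t^\beta\P(|R|>t)>0\quad\text{and}\quad
\liminf_{t\to\infty}t^\beta\P(|R|>t)\ \ge\ c\,\limsup_{t\to\infty}t^\beta\P(|R|>t). $$
\end{Lemma}

\begin{proof}
For $a>0$ put $q(a):=\inf_y\P(|R-y|>a)$. Let $t\ge1$, and let $E_v\in\cF_{|v|}$ be the
event that $v$ is the first vertex with $|L(v)|>t$, in the order given by generation and
then lexicographically. For $|v|=j\le n$ use \eqref{eq:iterate}, and condition on $\cF_j$
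and on all $R_w$ with $|w|=j$, $w\ne v$. This gives
$\P(E_v\cap\{|R_\varnothing|>at\})\ge q(a)\P(E_v)$. Summing over $v$ and letting
$n\to\infty$, we obtain
$$ \P(|R|>at)\ \ge\ q(a)\,\P(M>t). $$
By Lemma \ref{lem:max}, the lower limit is therefore at least $c\,a^\beta q(a)$ for every
$a>0$. The support of $R$ contains two points, so $q(a)>0$ for small $a$. Distinguishing
$|y|\le2a$ from $|y|>2a$ shows that
$q(a)\ge\min\{\P(|R|>3a),\P(|R|\le a)\}$, and the minimum equals $\P(|R|>3a)$ for large
$a$. Both claims follow.
\end{proof}

\subsubsection*{Truncated moments}

From here to the end of Section \ref{sect:bounds}, $R$ is a nonconstant solution with
property \eqref{R}. The upper and lower limits of $t^\beta\P(|R|>t)$ do not change when
$R$ is replaced by $X$. We write $Q$ for $\tQ$ and realize $X$ as
$$ X=Q+Z,\qquad Z:=\sum_kY_k,\qquad Y_k:=T_kX_k . $$
The variables $t$ and $x$ are always linked by $t=e^x$. Define
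$$ f_t(y):=\min\{|y|,t\}^\beta,\qquad \Delta_t:=f_t(X)-\sum_kf_t(Y_k)\qquad(0<t\le\infty), $$
and
$$ h(x):=t^\beta\P(|X|>t),\qquad \ell(x):=\E f_t(X),\qquad g(x):=\E\Delta_t . $$
Then $\ell(x)\le e^{(\beta-p)x}\E|X|^p$, and
\begin{equation}\label{eq:basic}
\ell(x)=\beta\int_{-\infty}^xh(y)\,dy,\qquad g(x)=\ell(x)-\E\ell(x-\xi).
\end{equation}
In particular, $\ell$ is Lipschitz if $h$ is bounded. Since $h(x+y)\le e^{\beta y}h(x)$
for $y\ge0$, we also have
\begin{equation}\label{eq:sandwich-h}
\frac{\ell(x+y)-\ell(x)}{e^{\beta y}-1}\ \le\ h(x)\ \le\
\frac{\ell(x)-\ell(x-y)}{1-e^{-\beta y}}\qquad(y>0).
\end{equation}
The next two lemmas transfer information from $g$ to $h$.

\begin{Lemma}\label{lem:ladder}
Let $F$ be nondecreasing with $0\le F(x)\le Ce^{(\beta-p)x}$, and suppose that
$F(x)\le\E F(x-\xi)+b$ for all $x\in\R$ and some $b\ge0$. Then $F(x)-F(x-1)\le b\,\E\tau$
for all $x$. In particular, $h$ is bounded if $g$ is bounded above.
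\end{Lemma}

\begin{proof}
Optional stopping gives
$$ F(x)\le\E F(x-\zeta_{n\wedge\tau})+b\,\E\tau
\le F(x-1)+Ce^{(\beta-p)x}m(p)^n+b\,\E\tau . $$
Let $n\to\infty$. For the last claim take $F=\ell$ and use \eqref{eq:sandwich-h}.
\end{proof}

\begin{Lemma}\label{lem:tauber}
In the nonlattice case, suppose that $g$ is bounded above and that
$g(x+z)-g(x)\to0$ as $x\to\infty$, for each $z$. Then $\beta\mu h(x)-g(x)\to0$ if
$\mu<\infty$, and $h(x)\to0$ if $\mu=\infty$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:ladder}, $\ell$ is Lipschitz. So every sequence tending to infinity has
a subsequence $(x_n)$ along which $\ell(x_n+y)-\ell(x_n)$ converges locally uniformly to
a Lipschitz function $\chi(y)$. For fixed $z$, the function $d(y)=\chi(y+z)-\chi(y)$ is
bounded and continuous, and $d(y)=\E d(y-\xi)$ by \eqref{eq:basic} and bounded
convergence. By the Choquet--Deny theorem $d$ is constant. Hence $\chi(y)=ay$ for some
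$a\ge0$, and \eqref{eq:sandwich-h} with $y\downarrow0$ gives $h(x_n)\to a/\beta$.

If $\mu<\infty$, then $g(x_n)=\E[\ell(x_n)-\ell(x_n-\xi)]\to a\mu$ by dominated
convergence. If $\mu=\infty$, the integrand is at least $-C\xi^-$. Fatou's lemma and the
upper bound on $g$ then force $a=0$.
\end{proof}

The following four propositions are proved in Section \ref{sect:bounds}.

\begin{Prop}\label{prop:upper}
Assume \eqref{M}. Then $h$ is bounded if $\beta\ne2$, and also if $\beta=2$ and
$\sup_{x\ge0}xA(x)<\infty$. If $\beta\in\{1,2\}$ and $h$ is bounded, then
\begin{equation}\label{eq:above}
\E_\bT\Delta_t\ \le\ C(|Q|^\beta+S)\qquad\text{for all }t>0,
\end{equation}
and $\E_\bT\Delta_\infty$ is integrable. If $\beta=2$, then $\E_\bT\Delta_\infty=Q^2$ and
$\E Q^2>0$.
\end{Prop}

\begin{Prop}\label{prop:dom}
Assume \eqref{M}. Then $\E\sup_t|\Delta_t|<\infty$ in each of the following cases:
\begin{itemize}
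\item[(i)] \eqref{L} holds;
\item[(ii)] $\beta\notin\{1,2\}$;
\item[(iii)] $\beta=1$ and, for both signs,
\begin{equation}\label{eq:balance}
\E\min\{X^\pm,t\}\ \ge\ c\,\ell(x)-C\qquad\text{for all }x.
\end{equation}
\end{itemize}
Suppose in addition that $\mu<\infty$. Then \eqref{L} holds if $\beta>2$, and it holds in
cases (ii) and (iii) if $h$ has a positive limit.
\end{Prop}

\begin{Prop}\label{prop:nec}
Let $h$ be bounded. If \eqref{L} holds, or if $\beta>2$ and $\mu<\infty$, then \eqref{M}
holds.
\end{Prop}

\begin{Prop}\label{prop:border}
Let $\beta\in\{1,2\}$ and $\mu<\infty$, assume \eqref{M}, and let $h$ be bounded. Put
$\kappa:=\E[\E_\bT\Delta_\infty]$. Then for each $\eps\in(0,1)$, as $x\to\infty$,
$$ \ell(x)A((\beta+\eps)x)-o(1)\ \le\ \kappa-g(x)\ \le\ \ell(x)A((\beta-\eps)x)+o(1). $$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Part (a) is contained in Lemma \ref{lem:harnack}. In (b), Proposition \ref{prop:dom}(i)
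shows that $g$ is bounded and converges to $\E\Delta_\infty$, so Lemmas \ref{lem:ladder}
and \ref{lem:tauber} apply. For (c), suppose that $t^\beta\P(|R|>t)$ does not tend to
infinity. Then it is bounded, by Lemma \ref{lem:harnack}. Hence \eqref{R} holds, and
Proposition \ref{prop:nec} gives \eqref{M}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:large}]
If \eqref{R} and \eqref{M} hold, then so does \eqref{L} by Proposition \ref{prop:dom},
and Theorem \ref{thm:one}(b) applies. The converse follows from Proposition
\ref{prop:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
(a) Suppose first that $\beta=1$ and $\P(T_j<0)>0$. Choose $\delta\in(0,1)$ and $a>0$
such that the event $\{T_j<-\delta,\ |X-Y_j|\le a\}$ has positive probability. This event
is independent of $X_j$, and on it $\min\{X^\pm,t\}\ge\delta\min\{X_j^\mp,t\}-a$. Taking
expectations yields \eqref{eq:balance}.

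Thus Proposition \ref{prop:dom} applies in all cases of (a), and $g$ is bounded and
convergent. By Lemma \ref{lem:tauber}, $h$ has a finite limit, which vanishes if
$\mu=\infty$. If the limit is positive, then \eqref{L} holds by Proposition
\ref{prop:dom}. The converse is Theorem \ref{thm:one}(a).

For (b) and (c) let $\beta\in\{1,2\}$. We proceed in three steps.

\smallskip
\textsc{Step 1.} \emph{If \eqref{G} holds, then $h(x)\to\kappa/(\beta\mu+\gamma)$.}
By Proposition \ref{prop:upper}, $h$ is bounded and $g$ is bounded above. So
$\ell(x)=O(x)$, and letting $\eps\downarrow0$ in Proposition \ref{prop:border} gives
$$ g(x)\ =\ \kappa-\frac{\gamma\,\ell(x)}{\beta x}+o(1). $$
As $\ell$ is Lipschitz, $g(x+z)-g(x)\to0$. With $a:=\gamma/(\beta\mu)$, Lemma
\ref{lem:tauber} now yields
$$ \beta h(x)\ =\ \frac\kappa\mu-a\,\frac{\ell(x)}x+o(1). $$
Since $\ell'=\beta h$ a.e., this says that $(x^a\ell(x))'=x^a(\kappa/\mu+o(1))$. Hence
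$\ell(x)/x\to\kappa/(\mu(1+a))$. By the last display $\beta h(x)$ has the same limit,
which is the claim.

\smallskip
\textsc{Step 2.} \emph{If $h(x)\to K\in(0,\infty)$, then \eqref{G} holds.}
Here $\ell(x)\sim\beta Kx$ and $\ell(x)-\ell(x-\xi)\to\beta K\xi$. By \eqref{eq:above},
$g$ is bounded above, so Fatou's lemma gives $\mu<\infty$. Then $g(x)\to\beta K\mu$ by
dominated convergence. Proposition \ref{prop:border} with $\eps\downarrow0$ shows that
$xA(x)\to(\kappa-\beta K\mu)/K$.

\smallskip
\textsc{Step 3.} \emph{Identification of $\kappa$.}
If $\beta=2$, then $\kappa=\E Q^2>0$ by Proposition \ref{prop:upper}, and (b) follows.

In the situation of (c), assume \eqref{G}. Replace $|y|$ by $y^\pm$ in the definition of
$f_t$, and $|X|$ by $\pm X$ in that of $h$. Because the weights are nonnegative,
\eqref{eq:basic} remains true. The new $h$ is bounded, the new $f_t$ is still
subadditive, and Lemma \ref{lem:cond} below covers the new $\Delta_t$. Hence Lemma
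\ref{lem:tauber}, the case $\beta=1$ of Propositions \ref{prop:upper} and
\ref{prop:border}, and Step 1 hold with the same proofs. They give
$$ t\,\P(\pm X>t)\ \to\ \frac{\kappa_\pm}{\mu+\gamma},\qquad
\kappa_\pm:=\E\Big[X^\pm-\sum_kY_k^\pm\Big]. $$
We have $\kappa_\pm\ge0$, $\kappa_++\kappa_-=\kappa$ and $\kappa_+-\kappa_-=\E Q$. If both
$\kappa_\pm$ were positive, then \eqref{eq:balance} would hold and Proposition
\ref{prop:dom} would give \eqref{L}, contrary to assumption. Therefore $\kappa=|\E Q|$,
and (c) follows from Steps 1 and 2.
\end{proof}

\begin{Rem}
In the nonlattice case of Theorem \ref{thm:one}(b), suppose that $\P(T_j<0)>0$ for some
$j$. Then $t^\beta\P(\pm R>t)\to K/2$. To see this, define $(\xi,\sigma)$ by
$\E\varphi(\xi,\sigma)=\E\sum_k|T_k|^\beta\varphi(\log|T_k|,\operatorname{sgn}T_k)$, and
let $\ell_\pm$ be the one-sided versions of $\ell$. By Lemma \ref{lem:cond} and dominated
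convergence, $\ell_\pm(x)-\E\ell_{\pm\sigma}(x-\xi)$ converges. The closed subgroup of
$\R\times\{\pm1\}$ generated by the support of $(\xi,\sigma)$ projects onto $\R$. It is
not the graph of a homomorphism, since every homomorphism $\R\to\{\pm1\}$ is trivial. So
it is the whole group. The Choquet--Deny argument of Lemma \ref{lem:tauber}, applied on
this group, produces the same linear function $\chi$ for $\ell_+$ and $\ell_-$.
\end{Rem}

\section{Bounds for $g(x)$}\label{sect:bounds}

We first determine the size of $\Delta_t$ given $\bT$. Put
$$ \lambda(y):=\E\,|X|^p\min\{|X|,y\}^{\beta-p},\qquad
\Lambda:=S+\sum_k|T_k|^\beta\,\ell\Big(\log\frac{S^{1/\beta}}{|T_k|}\Big). $$

\begin{Lemma}\label{lem:cond}
Let $u:=W$ if $\beta>2$. If $\beta\le2$, suppose that $h$ is bounded and let
$u:=(|Q|^\beta+\Lambda)^{1/\beta}$. Then, for some $\eta>0$ and all $t>0$,
\begin{gather*}
\E_\bT|X|^p\le Cu^p,\qquad \E_\bT\sup_{t'}|\Delta_{t'}|\le Cu^\beta,\\
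\E_\bT|\Delta_t-\Delta_\infty|\le Cu^\beta\min\{1,u^\beta/t^\beta\}^\eta .
\end{gather*}
The same holds if $|y|$ is replaced by $y^\pm$ in $f_t$, or if $Q$ is replaced by $0$ in
$X=Q+Z$, in $\Delta_t$ and in $u$. For $\beta\le2$ we also have
\begin{equation}\label{eq:Lambda}
\Lambda\ \le\ C(I+S\log^+S).
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $u>0$. Given $\bT$, we apply Lemma \ref{lem:indep} from the Appendix with
$b=\beta$ to $Q/u$ and the $Y_k/u$. For this we must bound $\sum_k\E_\bT\psi(Y_k/u)$ by a
constant. If $\beta>2$, the sum is at most $\E X^2+\E|X|^p$. If $\beta\le2$, boundedness
of $h$ gives $\lambda(t)\le\ell(x)+C$ and makes $\ell$ Lipschitz. Since $u^\beta\ge S$,
$$ u^\beta\sum_k\E_\bT\psi(Y_k/u)=\sum_k|T_k|^\beta\lambda(u/|T_k|)
\le\Lambda+CS+CS\log(u^\beta/S)\le Cu^\beta . $$
The first two estimates follow. Next, $\Delta_t=\Delta_\infty$ unless
$\max\{|X|,\max_k|Y_k|\}>t$, and this event has conditional probability at most
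$C(u/t)^p$. H\"older's inequality gives the third estimate. Finally, \eqref{eq:Lambda}
follows from $\ell(x)\le C(1+x)$ for $x\ge0$ and \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We distinguish four cases.

\smallskip
(i) Let $\beta>2$. Then $g\le C\,\E W^\beta$ by Lemma \ref{lem:cond}, and Lemma
\ref{lem:ladder} applies.

\smallskip
(ii) Let $\beta=1$. Then $f_t$ is subadditive, so $\Delta_t\le|Q|$. This gives
\eqref{eq:above}, and $h$ is bounded by Lemma \ref{lem:ladder}. Consequently
$g\ge-C\,\E\xi^-$, and Fatou's lemma applied to $|Q|-\Delta_t$ shows that
$\Delta_\infty$ itself is integrable.

\smallskip
(iii) Let $\beta<2$ and $\beta\ne1$. For $\theta>0$ put
$D(\theta):=|1-\E e^{i\theta X}|$ and $D_Q(\theta):=|1-\E e^{i\theta Q}|$. Recall that $X$
and $Q$ are centered if $\beta>1$. Thus $D(\theta)\le C\theta^p$. Moreover,
$D_Q(\theta)$ is at most $\E\min\{2,|\theta Q|\}$ if $\beta<1$, and at most
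$\E\min\{2|\theta Q|,|\theta Q|^2\}$ if $\beta>1$. In both cases
$$ b:=\int_0^\infty D_Q(\theta)\theta^{-1-\beta}d\theta\ \le\ C\,\E|Q|^\beta<\infty . $$
For complex numbers with $|z_k|\le1$ we have
$|1-\prod_kz_k|\le\min\{2,\sum_k|1-z_k|\}$. The fixed-point equation therefore gives
$$ D(\theta)\le D_Q(\theta)+\E\min\{2,\Psi(\theta)\},\qquad
\Psi(\theta):=\sum_kD(\theta|T_k|). $$
The function $F(x):=\int_{1/t}^\infty D(\theta)\theta^{-1-\beta}d\theta$ is nondecreasing
and at most $Ce^{(\beta-p)x}$. Integrating the last inequality, we find
\begin{equation}\label{eq:F}
F(x)\ \le\ b+\E F(x-\xi)-\E\int_{1/t}^\infty(\Psi(\theta)-2)^+\theta^{-1-\beta}d\theta .
\end{equation}
By Lemma \ref{lem:ladder}, $F(x)-F(x-1)\le C$. On the other hand,
$\int_{1/t}^{e/t}(1-\cos\theta y)\,d\theta\ge1/t$ for $|y|>4t$. Since
$D(\theta)\ge\E(1-\cos\theta X)$, this gives $F(x)-F(x-1)\ge ct^\beta\P(|X|>4t)$. So $h$
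is bounded.

\smallskip
(iv) Let $\beta=2$. The identity $\E_\bT\Delta_\infty=Q^2$ follows by expanding the
square. Write \eqref{eq:iterate} for $X$ with $j=n$. The sums over the single generations
are martingale differences, and each of them is conditionally a sum of independent
centered variables. For $s\in[p,2)$, two applications of the von Bahr--Esseen inequality
give
$$ \E|X|^s\ \le\ 4\,\E|Q|^s\sum_{j<n}m(s)^j+4m(s)^n\E|X|^s . $$
Letting $n\to\infty$ shows that $\E Q^2>0$. Since $1-m(s)\ge c(2-s)$ by convexity, it
also shows that $\E|X|^s\le C/(2-s)$. Taking $s=2-1/\log y$ in
$\lambda(y)\le y^{2-s}\E|X|^s$ for large $y$, we obtain
\begin{equation}\label{eq:logbound}
\lambda(y)\ \le\ C(1+\log^+y)\qquad(y>0).
\end{equation}

Put $U:=\sum_kY_k\1_{\{|Y_k|\le t\}}$ and $b_t:=\sum_k\E_\bT|Y_k|\1_{\{|Y_k|>t\}}$, so that
$|\E_\bT U|\le b_t$. We have $f_t(X)\le(Q+U)^2+t^2\sum_k\1_{\{|Y_k|>t\}}$, and hence
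$\E_\bT\Delta_t\le(|Q|+b_t)^2$. Since also $\Delta_t\le t^2$,
\begin{equation}\label{eq:bt}
\E_\bT\Delta_t\ \le\ 2Q^2+2\min\{b_t,t\}^2\ \le\ 2Q^2+2\min\{b_t^2,\ tb_t\}.
\end{equation}
If $h$ is bounded, then $tb_t\le CS$, and \eqref{eq:above} follows. Without this
assumption, \eqref{eq:logbound} gives
$tb_t\le\sum_kT_k^2\lambda(t/|T_k|)\le C(I+Sx)$ for $x\ge0$. Inserting this into
\eqref{eq:bt} and splitting according to $S\le t$ or $S>t$, we get
$$ g(x)\ \le\ C+C\,\E\min\{S^2x^2/t^2,\ Sx\}\ \le\ C+Cx^2e^{-x}+CxA(x). $$
For $x\le0$ we have $g(x)\le1$. So if $xA(x)$ is bounded, then $g$ is bounded above and
Lemma \ref{lem:ladder} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
Let $\beta>2$. The integrability follows from Lemma \ref{lem:cond}. Moreover
$S\le W^\beta$, so the left-hand side of \eqref{eq:entropy} is at most
$$ \beta\sum_k|T_k|^\beta\log(W/|T_k|)\ \le\ CW^{\beta-2}\sum_kT_k^2\ \le\ CW^\beta . $$
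Thus \eqref{L} holds if $\mu<\infty$.

Now let $\beta\le2$. In each of the three cases $h$ is bounded, by Proposition
\ref{prop:upper}. In view of Lemma \ref{lem:cond}, it suffices to show that
$\E\Lambda<\infty$. This also proves the last assertion: if $h$ has a positive limit,
then $\ell(x)\ge cx$ for $x\ge0$, so $\Lambda$ dominates a multiple of the left-hand side
of \eqref{eq:entropy}, and \eqref{L} follows when $\mu<\infty$.

In case (i), $\E\Lambda<\infty$ follows from \eqref{eq:Lambda}.

In case (ii) we return to \eqref{eq:F}. As $F$ is nondecreasing with
$F(x)-F(x-1)\le C$, we have $\E F(x-\xi)-F(x)\le C(1+\E\xi^-)$. Letting $x\to\infty$ in
\eqref{eq:F} therefore shows that
$$ J:=\int_0^\infty(\Psi(\theta)-2)^+\theta^{-1-\beta}d\theta $$
is integrable. Further,
$$ F(x)\ \ge\ \E\,|X|^\beta\int_{|X|/t}^\infty(1-\cos y)\,y^{-1-\beta}dy\ \ge\ c\,\ell(x). $$
Hence, on $\{S>0\}$,
$$ c(\Lambda-S)\le\sum_k|T_k|^\beta F\Big(\log\frac{S^{1/\beta}}{|T_k|}\Big)
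=\int_{S^{-1/\beta}}^\infty\Psi(\theta)\theta^{-1-\beta}d\theta\le J+\frac{2S}\beta . $$

In case (iii) put $H_\pm:=\sum_k\min\{Y_k^\pm,S\}$. By \eqref{eq:balance},
$c\Lambda-CS\le\E_\bT H_\pm\le\Lambda$. The conditional variances of $H_\pm$ are at most
$S\Lambda$. Therefore
$$ \E_\bT\min\{H_+,H_-\}\ \ge\ c\Lambda-CS-2\sqrt{S\Lambda}\ \ge\ c'\Lambda-C'S . $$
On the other hand, $2\min\{H_+,H_-\}\le\sum_k|Y_k|-|Z|\le|Q|-\Delta_\infty$. The
right-hand side is integrable by part (ii) of the previous proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Let $\beta\le2$, so that \eqref{L} holds. Then $\E\Lambda<\infty$ by \eqref{eq:Lambda},
and $g$ is bounded because $\ell$ is Lipschitz and $\E|\xi|<\infty$. With
$w:=\min\{|Q|,t\}$ we claim that
\begin{equation}\label{eq:elem}
f_t(Q+Z)-f_t(Z)\ \ge\ cw^\beta-C|Z|^pw^{\beta-p}.
\end{equation}
If $|Z|\le w/4$, the left-hand side is at least $(3w/4)^\beta-(w/4)^\beta$. If $|Z|>w/4$,
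it suffices to bound $f_t(Z)-f_t(Q+Z)$ from above by $C|Z|^pw^{\beta-p}$. For $w=t$ this
follows from $f_t(Z)\le|Z|^pt^{\beta-p}$. For $w=|Q|$ it follows from
$$ (|Z|^\beta-|Q+Z|^\beta)^+\le C|Z|^\beta\min\{1,|Q|/|Z|\}\le C|Z|^p|Q|^{\beta-p}. $$

Lemma \ref{lem:cond}, with $Q$ replaced by $0$, gives $\E_\bT|Z|^p\le C\Lambda^{p/\beta}$
and $\E_\bT|f_t(Z)-\sum_kf_t(Y_k)|\le C\Lambda$. Together with \eqref{eq:elem} and
Young's inequality this yields $\E_\bT\Delta_t\ge cw^\beta-C\Lambda$. So
$\E\min\{|Q|,t\}^\beta$ is bounded in $t$, which is \eqref{M}.

Now let $\beta>2$ and $\mu<\infty$. For $s\in[p,\beta)$ put
$\Delta^{(s)}:=|X|^s-\sum_k|Y_k|^s$. We have $1-m(s)\le\mu(\beta-s)$ by convexity, and
$\E|X|^s\le C/(\beta-s)$ because $h$ is bounded. Thus
$$ \E\Delta^{(s)}\ =\ (1-m(s))\,\E|X|^s\ \le\ C . $$
With $\rho:=\max_k|T_k|$, we claim that, uniformly in $s$,
\begin{equation}\label{eq:claim}
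\E_\bT\Delta^{(s)}\ \ge\ cW^s-C\rho^s .
\end{equation}
Since $\E\rho^s\le m(s)<1$, this implies \eqref{M} upon letting $s\uparrow\beta$.

To prove \eqref{eq:claim}, fix $\bT$ and assume by homogeneity that $W=1$. All bounds
below are uniform in $\bT$ and $s$. By Lemma \ref{lem:indep} with $b=s$, we have
$\E_\bT|\Delta^{(s)}|^{1+\eta}\le C$ and $\E_\bT|X|^p\le C$. Also
$\E_\bT X^2\ge\min\{1,\E X^2\}>0$. As $p>2$, it follows that $\P_\bT(|X|>c)\ge c$ for some
$c>0$. Next,
$$ \sum_k|Y_k|^s\le\Big(\sum_k|Y_k|^p\Big)^{s/p}\quad\text{and}\quad
\E_\bT\sum_k|Y_k|^p\le C\rho^{p-2}. $$
So $\sum_k|Y_k|^s\to0$ in conditional probability as $\rho\to0$. This sum dominates
$(\Delta^{(s)})^-$, whence $\E_\bT(\Delta^{(s)})^-\to0$ by uniform integrability, while
$\E_\bT(\Delta^{(s)})^+$ stays bounded away from $0$. Thus there is $\rho_0>0$ such that
$\E_\bT\Delta^{(s)}\ge c$ for $\rho\le\rho_0$. For $\rho>\rho_0$, \eqref{eq:claim} follows
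from $\E_\bT\Delta^{(s)}\ge-C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:border}]
Let $x\ge0$. We split $g(x)=\E\Delta_t$ according to the size of $S$.

On $\{S\le t^{\beta-\eps}\}$, \eqref{eq:Lambda} gives $u^\beta\le C(I'+Sx)$, where
$I':=|Q|^\beta+I$ is integrable. By Lemma \ref{lem:cond}, on this event
$$ \E_\bT|\Delta_t-\Delta_\infty|\ \le\
CI'\min\{1,I'/t^\beta\}^\eta+CSx\,(xt^{-\eps})^\eta . $$
The expectation of the right-hand side tends to $0$. Since $\E_\bT\Delta_\infty$ is
integrable, we conclude that
\begin{equation}\label{eq:small}
\E\Delta_t\1_{\{S\le t^{\beta-\eps}\}}\ \to\ \kappa .
\end{equation}
Next, $\ell$ is Lipschitz and $\E\sum_k|T_k|^\beta\big|\log|T_k|\big|<\infty$. So for each
$a>0$,
\begin{equation}\label{eq:large}
\begin{split}
\E\sum_kf_t(Y_k)\1_{\{S>t^a\}}
&=\E\sum_k|T_k|^\beta\ell(x-\log|T_k|)\1_{\{S>t^a\}}\\
&=\ell(x)A(ax)+o(1).
\end{split}
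\end{equation}
As $f_t(X)\ge0$, \eqref{eq:small} and \eqref{eq:large} with $a=\beta-\eps$ give the upper
bound for $\kappa-g(x)$.

For the lower bound, \eqref{eq:above} shows that
$\E\Delta_t\1_{\{t^{\beta-\eps}<S\le t^{\beta+\eps}\}}\le o(1)$. By Markov's inequality,
$\E f_t(X)\1_{\{S>t^{\beta+\eps}\}}\le t^{-\eps}$. Now use \eqref{eq:small} and
\eqref{eq:large} with $a=\beta+\eps$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

The following lemma rests on the observation that removing the largest term from an
independent sum almost doubles the order of its finite moments. In the lemma, $p$ and $b$
are free parameters.

\begin{Lemma}\label{lem:indep}
Let $\max\{b/2,b-1/2\}<p\le b$, and let $Y_1,\dots,Y_n$ be independent. If $b>1$, suppose
that $p\ge1$ and that the $Y_k$ are centered. Assume
$$ \sum_{k=1}^n\E\psi(Y_k)\le a,\quad\text{where}\quad
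\psi(y):=|y|^{b\wedge2}\1_{\{|y|\le1\}}+|y|^p\1_{\{|y|>1\}}. $$
Let $X=q+\sum_{k=1}^nY_k$ with a constant $|q|\le1$. Let $f_t(y)$ be one of
$\min\{|y|,t\}^b$ and $\min\{y^\pm,t\}^b$. Then
$$ \E|X|^p+\E\max_{k\le n}|Y_k|^p\le C,\qquad
\E\sup_{0<t\le\infty}\Big|f_t(X)-\sum_{k=1}^nf_t(Y_k)\Big|^{1+\eta}\le C, $$
where $C$ and $\eta>0$ depend only on $a,b,p$. For fixed $p>2$ they can be chosen
uniformly for $b$ in a compact subset of $[p,p+1/2)$.
\end{Lemma}

\begin{proof}
Let $Y_*$ be a term of largest modulus, $M_1:=|Y_*|$, and let $M_2$ be the second largest
modulus, with $M_2:=0$ if $n=1$. Put
$$ \nu:=\sum_k\1_{\{|Y_k|>1\}},\qquad U:=\sum_kY_k\1_{\{|Y_k|\le1\}},\qquad
U':=\sum_k|Y_k|^{b\wedge2}\1_{\{|Y_k|\le1\}}. $$
Both $\nu$ and $U'$ are sums of independent $[0,1]$-valued variables with total mean at
most $a$. By Rosenthal's inequality, each of their moments is bounded in terms of $a$.
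The same is true for $U$: if $b\le1$, then $|U|\le U'$, and if $b>1$, then
$\operatorname{Var}U\le a$ and $|\E U|=|\sum_k\E Y_k\1_{\{|Y_k|>1\}}|\le a$.

Next, $\E M_1^p\le1+a$, and for $y\ge1$,
$$ \P(M_2>y)\ \le\ \Big(\sum_k\P(|Y_k|>y)\Big)^2\ \le\ a^2y^{-2p}. $$
The remainder $B:=X-Y_*$ satisfies $|B|\le2+|U|+\nu M_2$. By H\"older's inequality, its
moments of every order less than $2p$ are therefore bounded. This gives the first
estimate. Finally, for all $t$,
$$ \Big|f_t(X)-\sum_kf_t(Y_k)\Big|\ \le\
C|B|^b+C|B|M_1^{b-1}\1_{\{b>1\}}+U'+\nu M_2^b . $$
Since $b<2p$ and $\frac1{2p}+\frac{b-1}p<1$, H\"older's inequality bounds each term in
$L^{1+\eta}$ for small $\eta$. For the uniformity in $b>2$, replace $|B|,M_1,M_2$ by
their maxima with $1$, and $b$ by its largest value.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Take $s\in[p,\beta)$ if $\beta\le2$, and $s=2$ if $\beta>2$. Subadditivity (for
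$\beta\le1$) or the von Bahr--Esseen inequality (for $\beta>1$) gives
$$ \E\Big|\sum_{|v|=n}L(v)\tQ(v)\Big|^s\ \le\ 2m(s)^n\,\E|\tQ|^s . $$
So the series for $X=R-r$ converges a.s.\ and in $L^s$, and it is centered if $\beta>1$.
Splitting it at the first generation shows that $R$ solves \eqref{eq:SFPE}. This
completes the proof for $\beta\le2$.

Let $\beta>2$, and suppose that $\E|X|^s<\infty$ for some $s\in[2,\beta)$. Let
$s<b<\min\{s+1/2,\beta\}$ and $\phi(t):=\E\min\{|X|,t\}^b$. Given $\bT$, apply Lemma
\ref{lem:indep} with exponents $s$ and $b$ to $\tQ/W$ and the $T_kX_k/W$. This gives
$$ \phi(t)\ \le\ \E\sum_k|T_k|^b\phi(t/|T_k|)+C\,\E W^b . $$
Note that $m<1$ on $[2,\beta)$. Iterating $n$ times and using
$\phi(t)\le t^{b-s}\E|X|^s$, we obtain
$$ \phi(t)\ \le\ \frac{C}{1-m(b)}+t^{b-s}m(s)^n\,\E|X|^s . $$
Letting $n\to\infty$ and then $t\to\infty$ shows that $\E|X|^b<\infty$. Finitely many
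such steps reach any exponent below $\beta$.
\end{proof}

\end{document}
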